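\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\QA}{Q_{Ai}}
\newcommand{\Kn}{\mathcal{K}_n}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{A Short Proof of Edge Universality\\ for Unitary Matrix Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Poplavskyi's theorem that unitary matrix
models with a smooth potential and a one-interval support have Airy
statistics at the edge. Cauchy's formula shows that every limit of rescaled
weighted polynomials is reproduced by the Airy kernel. Polynomials with zeros
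at suitable quantiles of the equilibrium measure show that these limits are
dense in the space of that kernel. No asymptotics of orthogonal polynomials or
of their recurrence coefficients are needed. We also correct the scaling
constant in the original statement.
\end{abstract}

\section{Introduction}

Let $V:[-1,1]\to\R$ be continuous. The unitary matrix model with potential $V$
is the probability measure on $U(n)$ whose density with respect to the Haar
measure is proportional to $\exp\{-n\operatorname{Tr}V((U+U^*)/2)\}$. Put
$W(\lambda)=V(\cos\lambda)$. The arguments $\lambda_j\in[-\pi,\pi]$ of the
eigenvalues of $U$ have the joint density (see \cite{Me})
\begin{equation}\label{jd}
p_n(\lambda_1,\dots,\lambda_n)=\frac1{Z_n}\prod_{j<k}
|e^{i\lambda_j}-e^{i\lambda_k}|^2\prod_{j=1}^n e^{-nW(\lambda_j)}.
\end{equation}
We write $p_l^{(n)}$ for its marginal density in $l$ variables. Edge
universality is the assertion that, near an endpoint of the limiting spectrum
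and on the scale $n^{-2/3}$, these marginals have limits that do not depend on
$V$.

For Hermitian models with analytic potentials, this follows from the
Riemann--Hilbert analysis of \cite{DKMVZ}, or from the asymptotics of the
recurrence coefficients \cite{PS}. The $\bar\partial$ method of \cite{MM}
covers potentials with two Lipschitz derivatives. For $\beta$-ensembles there
are proofs by rigidity and Dyson Brownian motion \cite{BEY}, by transport maps
\cite{BFG} and by random operators \cite{KRV}; see also the characterization of
the limit by loop equations in \cite{BH}. For the model \eqref{jd} the theorem
is due to Poplavskyi \cite{Po13}. He approximates the resolvent of the CMV
matrix, starting from the expansion of the Verblunsky coefficients in
\cite{Po12}. The proof below uses the equilibrium measure, classical facts
about the Airy function, and the theorems of Cauchy, Montel and Hurwitz.

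Recall (see \cite{ST}) that the equilibrium measure $\rho(\lambda)\,d\lambda$,
with support $\sigma$, is the probability measure for which
\begin{equation}\label{u}
u(\lambda)=W(\lambda)-2\int_\sigma\log|e^{i\lambda}-e^{i\mu}|\,\rho(\mu)\,d\mu
\end{equation}
equals $\min u$ on $\sigma$. Our hypotheses are those of \cite{Po13}.

\medskip\noindent\textbf{Condition C1.} \emph{$\sigma=[-\theta,\theta]$ with
$0<\theta<\pi$.}

\medskip\noindent\textbf{Condition C2.} \emph{$\rho>0$ on $(-\theta,\theta)$;
$\rho(\lambda)\sim C|\lambda\mp\theta|^{1/2}$ as $\lambda\to\pm\theta$ in
$\sigma$, with $C>0$; and $u>\min u$ outside $\sigma$.}

\medskip\noindent\textbf{Condition C3.} \emph{$W$ has four bounded derivatives
in a neighbourhood of $\sigma$.}

\medskip
The density is given by a classical inversion formula. The form below appears
in \cite{Po12}. We derive it in Section~\ref{s:aux}, since the scaling constant
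depends on its normalization.

\begin{prop}\label{p:rho}
Under C1--C3 we have $\rho=\chi P/4\pi^2$ on $\sigma$, where
\[
\chi(\lambda)=\sqrt{|\cos\lambda-\cos\theta|},\qquad
P(\lambda)=\int_{-\theta}^{\theta}
\frac{W'(\mu)-W'(\lambda)}{\sin((\mu-\lambda)/2)}\,\frac{d\mu}{\chi(\mu)}.
\]
\end{prop}

The function $P$ is continuous on $\sigma$, and $P(\theta)>0$ by C2. Hence
$\rho$ is bounded, and
\begin{equation}\label{gamma}
\rho(\theta-t)\sim\frac{\gamma^{3/2}}{\pi}\sqrt t\quad(t\downarrow0),
\qquad
\gamma=(\sin\theta)^{1/3}\Big(\frac{P(\theta)}{4\pi}\Big)^{2/3}.
\end{equation}
The Airy kernel is
\[
\QA(x,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}.
\]

\begin{thm}\label{t:main}
Assume C1--C3, and fix one of the signs $\pm$.
\begin{itemize}
\item For each $l\ge1$ the function
\[
R_{n,l}(t)=\frac{n!\,(\gamma n^{2/3})^{-l}}{(n-l)!}\,
p_l^{(n)}\Big(\pm\theta\pm\frac{t_1}{\gamma n^{2/3}},\dots,
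\pm\theta\pm\frac{t_l}{\gamma n^{2/3}}\Big)
\]
tends to $\det\{\QA(t_j,t_k)\}_{j,k=1}^l$ as $n\to\infty$, uniformly on compact
subsets of $\R^l$ and therefore also weakly.
\item Let $\Delta$ be a finite union of bounded intervals, and let
$E_n(\Delta_n)$ be the probability that no $\lambda_j$ lies in
$\Delta_n=\pm\theta\pm\Delta/(\gamma n^{2/3})$. Then
\[
\lim_{n\to\infty}E_n(\Delta_n)=1+\sum_{l=1}^\infty\frac{(-1)^l}{l!}
\int_{\Delta^l}\det\{\QA(t_j,t_k)\}_{j,k=1}^l\,dt_1\cdots dt_l,
\]
which is the Fredholm determinant of $\QA$ on $L^2(\Delta)$.
\end{itemize}
\end{thm}

\begin{rema}
In \cite{Po13} the constant $\gamma$ is printed with $\tan(\theta/2)$ in place
of $\sin\theta$. With that constant, Theorem~\ref{t:main} gives the limiting
kernel $c\,\QA(cx,cy)$, where $c^3=2\cos^2(\theta/2)$. Since
$\QA(t,t)\sim\sqrt{|t|}/\pi$ as $t\to-\infty$, the printed constant has to be
corrected unless $\theta=\pi/2$. As a check, take $V(x)=-gx$ with $g>1$. Then
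$\rho(\lambda)=\frac g\pi\cos\frac\lambda2\,(g^{-1}-\sin^2\frac\lambda2)^{1/2}$
by \cite{GW}, and \eqref{gamma} gives $\gamma=\sqrt{g-1}$. For large $g$ this
matches the constant $\sqrt g$ of the Gaussian weight $e^{-ng\lambda^2/2}$,
whereas the printed constant is asymptotic to $2^{-1/3}\sqrt g$.
\end{rema}

\begin{rema}
From C3 we use only that $W'$ is Lipschitz near $\sigma$. From C2 we use only
the square-root behaviour at the endpoints.
\end{rema}

The closest earlier work is that of Levin and Lubinsky \cite{LL11}. By normal
families and the reproducing property of the Airy kernel, they reduce soft edge
universality to asymptotics of the Christoffel function, which then have to be
supplied separately. Lemma~\ref{l:comp} follows their method, and parts (a) and
(b) of Proposition~\ref{p:airy} are a version of their sampling theorem
\cite{LL09}. Cronvall and Wennman \cite{CW} treat the edges of random normal
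matrices by combining a Paley--Wiener embedding with trial polynomials, and our
proof has the same two halves. Placing zeros at quantiles of the equilibrium
measure is a standard device of weighted approximation \cite{To,ST}. The step
that we have not found elsewhere is Lemma~\ref{l:trial}, used together with
Proposition~\ref{p:airy}(c). We match the quantiles to the zeros of $\Ai$ and
then delete a fixed number of them. After this, a crude polynomial bound is the
only estimate required.

Section~\ref{s:op} transfers the problem to polynomials on the real line.
Section~\ref{s:main} deduces Theorem~\ref{t:main} from three lemmas, which are
proved in Section~\ref{s:aux}. The Appendix contains what we need about the
Airy kernel.

\section{Orthogonal Polynomials}\label{s:op}

For $|\lambda|<\pi$ put
\[
s(\lambda)=2\gamma\cos^2\frac\theta2\,\Big(\tan\frac\lambda2-\tan\frac\theta2\Big),
\qquad L=-s(-\theta),
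\]
so that $s(\theta)=0$ and $s'(\theta)=\gamma$. Define a continuous function
$\Phi$ on $\R$ and a probability density $r$ on $[0,L]$ by
\[
\Phi(s(\lambda))=W(\lambda)-W(\theta)-2\log\frac{\cos(\lambda/2)}{\cos(\theta/2)},
\qquad r(-s(\lambda))\,s'(\lambda)=\rho(\lambda).
\]
We have
\begin{equation}\label{cayley}
|e^{i\lambda}-e^{i\mu}|=\mathrm{const}\cdot\cos\frac\lambda2\cos\frac\mu2\,
|s(\lambda)-s(\mu)|,\qquad d\lambda=\mathrm{const}\cdot\cos^2\frac\lambda2\,ds .
\end{equation}
The pair $(\Phi,r)$ has the following three properties:
\begin{gather}
r(t)\le C\sqrt t,\qquad r(t)\sim\sqrt t/\pi\quad(t\downarrow0);\label{H1}\\
\Phi(s)\ge2\int_0^L\log\Big|1+\frac st\Big|\,r(t)\,dt\quad(s\in\R),
\quad\text{with equality on }[-L,0];\label{H2}\\
\Phi(s)=\Phi'(0)s+o(|s|^{3/2})\quad(s\to0).\label{H3}
\end{gather}
Indeed, \eqref{H1} follows from \eqref{gamma} and the boundedness of $\rho$.
By \eqref{cayley}, the difference of the two sides of \eqref{H2} at
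$s=s(\lambda)$ is $u(\lambda)-u(\theta)$. Finally, \eqref{H3} follows from C3.

By \eqref{jd} and \eqref{cayley}, the points $x_j=n^{2/3}s(\lambda_j)$ have a
joint density proportional to
\[
\prod_{j<k}(x_j-x_k)^2\prod_{j=1}^n\omega_n(x_j)^2,\qquad
\omega_n(x)=\exp\Big\{-\frac n2\Phi(n^{-2/3}x)\Big\}.
\]
By \eqref{H2}, $\omega_n(x)=O(|x|^{-n})$ at infinity, so
\[
H_n=\{p\,\omega_n:\ p\text{ is a polynomial of degree less than }n\}
\]
is a subspace of $L^2(\R)$. Throughout, $\|\cdot\|$ is the norm of $L^2(\R)$.
Let $P_0,\dots,P_{n-1}$ be the real orthonormal polynomials for the weight
$\omega_n^2$, and let
\[
\Kn(x,y)=\omega_n(x)\omega_n(y)\sum_{k=0}^{n-1}P_k(x)P_k(y).
\]
The $l$-point correlation function of the $x_j$ is
$\det\{\Kn(x_j,x_k)\}_{j,k=1}^l$ (see \cite{Me}). To determine the limit of
$\Kn$ we need only that
\begin{equation}\label{rep}
\Kn(\cdot,y)\in H_n,\qquad f(y)=\int_\R f(x)\Kn(x,y)\,dx\quad(f\in H_n).
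\end{equation}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

The theorem will follow from the next statement.

\begin{thm}\label{t:ker}
Let $\Phi:\R\to\R$ be continuous, and let $r$ be a probability density on
$[0,L]$. If \eqref{H1}--\eqref{H3} hold, then $\Kn\to\QA$ uniformly on compact
subsets of $\R^2$.
\end{thm}

Extend $r$ by zero, and put
\[
r_n(t)=n^{1/3}r(n^{-2/3}t),\qquad N_n(t)=\int_0^tr_n(v)\,dv,\qquad
\kappa_n=\int_0^\infty\frac{r_n(t)}t\,dt=n^{1/3}\kappa_1 .
\]
Then $r_n$ has total mass $n$, and by \eqref{H1}
\begin{equation}\label{rn}
r_n(t)\le C\sqrt t,\qquad r_n(t)\to\frac{\sqrt t}\pi,\qquad
N_n(t)\to\frac2{3\pi}t^{3/2}.
\end{equation}
Using principal branches, define
\[
G_n(z)=\exp\int_0^\infty\log\Big(1+\frac zt\Big)r_n(t)\,dt,\qquad
\zeta(z)=\frac23z^{3/2},\qquad\sigma_n=[-Ln^{2/3},0].
\]
Since $r_n$ is bounded, $|G_n|$ extends to a positive continuous function on
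$\CC$. At $x\le0$ the function $G_n$ has the continuous boundary values
$G_n^\pm(x)=|G_n(x)|e^{\pm i\pi N_n(-x)}$. These agree to the left of
$\sigma_n$, because the total mass is an integer. Thus $G_n$ is holomorphic and
has no zeros outside $\sigma_n$, and $G_n(z)\sim\mathrm{const}\cdot z^n$ at
infinity. In this notation \eqref{H2} reads
\begin{equation}\label{EL}
\omega_n|G_n|\le1\ \text{ on }\R,\qquad\omega_n|G_n|=1\ \text{ on }\sigma_n.
\end{equation}

\begin{lem}\label{l:G}
\textup{(a)} $\big|\log|G_n(z)|-\kappa_n\Re z\big|\le C|z|^{3/2}$ for all $n$
and all $z\in\CC$.

\textup{(b)} $e^{-\kappa_nz}G_n(z)\to e^{-\zeta(z)}$ for each $z\notin\R$.

\textup{(c)} $e^{\kappa_nx}\omega_n(x)\to1$ locally uniformly on $\R$.
\end{lem}

Let $\A$ be the space of entire functions $f$ that are square integrable on
$\R$ and satisfy
\begin{equation}\label{defA}
|f(z)|\le C_f\,|\Im z|^{-1/2}\,|e^{-\zeta(z)}|\qquad(z\notin\R).
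\end{equation}
To $f=p\,\omega_n\in H_n$ we attach the entire function
$\widehat f(z)=p(z)e^{-\kappa_nz}$.

\begin{lem}\label{l:comp}
For every $R>0$ there is a constant $C_R$, independent of $n$, such that
\begin{equation}\label{loc}
\max_{|z|\le R}|\widehat f(z)|+\max_{-R\le x\le R}|f(x)|\le C_R\|f\|
\qquad(f\in H_n).
\end{equation}
Let $f_n\in H_n$ be bounded in norm. Then every subsequence has a further
subsequence along which, for some $f\in\A$, we have $\widehat f_n\to f$ locally
uniformly on $\CC$, and $f_n\to f$ locally uniformly on $\R$ and weakly in
$L^2(\R)$.
\end{lem}

Let $0>a_1>a_2>\cdots$ be the zeros of $\Ai$. For a finite nonempty set $S$ of
positive integers put
\[
e_S(z)=\frac{\Ai(z)}{\prod_{j\in S}(z-a_j)},\qquad e_j=e_{\{j\}}.
\]

\begin{lem}\label{l:trial}
There is an integer $m\ge2$ with the following property. For every $S$ with
$|S|=m$ there are $f_n\in H_n$ such that $f_n\to e_S$ in $L^2(\R)$ and locally
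uniformly on $\R$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:ker}]
Let $y_n\to y$ be real numbers, and put $k_n=\Kn(\cdot,y_n)$. It is enough to
prove that $k_n\to\QA(\cdot,y)$ locally uniformly. By \eqref{rep} and
\eqref{loc},
\[
\|k_n\|^2=k_n(y_n)\le C\|k_n\|,
\]
so Lemma~\ref{l:comp} applies. Let $k\in\A$ be any subsequential limit that it
provides. Take $S$ and $f_n$ as in Lemma~\ref{l:trial}, and pass to the limit
in the identity $f_n(y_n)=\int f_nk_n\,dx$. Since $f_n$ converges in norm and
$k_n$ converges weakly, we get
\[
e_S(y)=\int_\R e_S(x)k(x)\,dx .
\]
By Proposition~\ref{p:airy}(a),(b), the same identity holds with $\QA(\cdot,y)$
in place of $k$, and the difference $k-\QA(\cdot,y)$ lies in the closed span of
the $e_j$. This difference is orthogonal to every $e_S$ with $|S|=m$, so it
vanishes by Proposition~\ref{p:airy}(c). Thus all subsequential limits equal
$\QA(\cdot,y)$.
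\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The density \eqref{jd} is invariant under the simultaneous change
$\lambda_j\mapsto-\lambda_j$, so we may take the sign $+$. Put
$\xi_n(t)=n^{2/3}s(\theta+t/(\gamma n^{2/3}))$. Then $\xi_n(t)\to t$ and
$\xi_n'(t)\to1$ locally uniformly, and
\[
R_{n,l}(t)=\det\{\Kn(\xi_n(t_j),\xi_n(t_k))\}_{j,k=1}^l\prod_{j=1}^l\xi_n'(t_j).
\]
The first assertion now follows from Theorem~\ref{t:ker}. The determinant of a
positive semidefinite matrix is at most the product of its diagonal entries.
Hence $0\le R_{n,l}\le C_\Delta^l$ on $\Delta^l$ for all large $n$ and all
$l\le n$. We can therefore pass to the limit term by term in the
inclusion--exclusion formula
\[
E_n(\Delta_n)=1+\sum_{l=1}^n\frac{(-1)^l}{l!}\int_{\Delta^l}R_{n,l}(t)\,dt .
\qedhere
\]
\end{proof}

\section{Auxiliary Results}\label{s:aux}

\begin{proof}[Proof of Lemma~\ref{l:G}]
We have
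\[
e^{-\kappa_nz}G_n(z)=\exp\int_0^\infty
\Big(\log\Big(1+\frac zt\Big)-\frac zt\Big)r_n(t)\,dt .
\]
Write $z=|z|e^{i\phi}$ and $t=|z|v$. By \eqref{rn}, the left side of (a) is at
most
\[
C|z|^{3/2}\int_0^\infty\Big|\log\Big|1+\frac{e^{i\phi}}v\Big|
-\frac{\cos\phi}v\Big|\sqrt v\,dv .
\]
Uniformly in $\phi$, the integrand is $O(v^{-1/2})$ for $v<1/2$,
$O(v^{-3/2})$ for $v>2$, and $O(1+|\log|v-1||)$ in between. This proves (a).

Part (b) follows from \eqref{rn} by dominated convergence, because
\[
\frac1\pi\int_0^\infty\Big(\log\Big(1+\frac zt\Big)-\frac zt\Big)\sqrt t\,dt
=-\zeta(z).
\]
Indeed, both sides tend to $0$ as $z\to0$, and the derivative of the left side
is $-\frac z\pi\int_0^\infty t^{-1/2}(t+z)^{-1}dt=-z^{1/2}$.

By (a), the function $\log|G_1(s)|$ has derivative $\kappa_1$ at $s=0$. By
\eqref{H2}, the function $\Phi-2\log|G_1|$ has a minimum there. Hence
$\Phi'(0)=2\kappa_1$, and \eqref{H3} gives $\log\omega_n(x)=-\kappa_nx+o(1)$
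locally uniformly. This is (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:comp}]
Let $f=p\,\omega_n\in H_n$. The function $p/G_n$ is holomorphic outside
$\sigma_n$ and vanishes at infinity. By \eqref{EL}, both of its boundary values
on $\sigma_n$ have modulus $|f|$. For $z\notin\R$, Cauchy's formula and the
Cauchy--Schwarz inequality give
\[
\Big|\frac{p(z)}{G_n(z)}\Big|
=\frac1{2\pi}\Big|\int_{\sigma_n}\Big(\frac p{G_n^+}-\frac p{G_n^-}\Big)(x)
\frac{dx}{x-z}\Big|
\le\frac1\pi\int_\R\frac{|f(x)|}{|x-z|}\,dx\le\frac{\|f\|}{|\Im z|^{1/2}} .
\]
In other words,
\begin{equation}\label{BW}
|\widehat f(z)|\le\|f\|\,|\Im z|^{-1/2}\,|e^{-\kappa_nz}G_n(z)| .
\end{equation}
The last factor is locally bounded uniformly in $n$, by Lemma~\ref{l:G}(a), and
$|\Im z|^{-1/2}$ is locally integrable in the plane. The mean value property on
discs of radius $1$ now gives the bound for $\widehat f$ in \eqref{loc}. The
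bound for $f=e^{\kappa_nx}\omega_n\widehat f$ follows by Lemma~\ref{l:G}(c).

If the norms $\|f_n\|$ are bounded, Montel's theorem gives a subsequence along
which $\widehat f_n$ converges locally uniformly to an entire function $f$. By
Lemma~\ref{l:G}(c), $f_n\to f$ locally uniformly on $\R$. Since the norms are
bounded, $f\in L^2(\R)$ and $f_n\to f$ weakly. Finally, \eqref{BW} and
Lemma~\ref{l:G}(b) give \eqref{defA}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:trial}]
\emph{Step 1: the zeros.} Put $\nu_j=\frac2{3\pi}|a_j|^{3/2}$. Then $\nu_1>0$
and $\nu_j=j-\frac14+o(1)$ by \eqref{zeros}. Therefore
\[
\big|v-\#\{j:\nu_j\le v\}\big|\le C\min(1,v)\qquad(v\ge0),
\]
and $\nu_n<n<\nu_{n+1}$ for all large $n$. We consider only such $n$. For
$j\le n$ let $t_j=t_{n,j}$ be the least solution of $N_n(t_j)=\nu_j$, and set
\[
q_n(z)=\prod_{j=1}^n\Big(1+\frac z{t_j}\Big),\qquad
D_n(t)=N_n(t)-\#\{j\le n:t_j\le t\}.
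\]
The $t_j$ increase with $j$, and $t_j\le t$ if and only if $\nu_j\le N_n(t)$.
Hence \eqref{rn} yields
\begin{equation}\label{Dn}
|D_n(t)|\le C\min(1,t),\qquad t_{n,j}\to|a_j|\ \text{ for each fixed }j.
\end{equation}

\emph{Step 2: a crude bound.} For real $x$ put
\[
X=2+|x|,\qquad\delta=X^{-1/2},\qquad z=x+i\delta .
\]
We integrate by parts; the boundary terms vanish by \eqref{Dn}. This gives
\begin{align*}
\log\Big|\frac{q_n(z)}{G_n(z)}\Big|
&=-\int_0^\infty\log\Big|1+\frac zt\Big|\,dD_n(t)
=-\Re\int_0^\infty\frac{zD_n(t)}{t(t+z)}\,dt\\
&\le C\int_0^\infty\frac{X\,dt}{(1+t)|t+z|}.
\end{align*}
For $t>2X$ the last integrand is at most $2X/t^2$. For $t\le2X$ it is at most
$2|t+z|^{-1}+(1+t)^{-1}$, because $X\le2(1+t)+|t+z|$. So the integral is
$O(\log(X/\delta))=O(\log X)$. Moreover, by \eqref{rn},
\begin{align*}
\log\frac{|G_n(z)|}{|G_n(x)|}
&=\frac12\int_0^\infty\log\Big(1+\frac{\delta^2}{(t+x)^2}\Big)r_n(t)\,dt\\
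&\le C\int_\R\log\Big(1+\frac{\delta^2}{v^2}\Big)\big(X^{1/2}+|v|^{1/2}\big)dv
\le C\big(\delta X^{1/2}+\delta^{3/2}\big)\le C.
\end{align*}
Consequently there is an integer $d\ge1$, independent of $n$ and $x$, such that
\begin{equation}\label{crude}
|q_n(z)|\le X^d\,|G_n(x)|.
\end{equation}

\emph{Step 3: deleting zeros.} Let $m=d+1$ and $|S|=m$. For large $n$ put
\[
\pi_n(w)=\prod_{j\le n,\ j\notin S}\Big(1+\frac w{t_j}\Big),\qquad
g_n=\pi_n\omega_n\in H_n .
\]
For $j\in S$ the numbers $t_{n,j}$ are bounded, and
$|t_j+z|\ge\max(\delta,|x|-t_j)$. Thus $|1+z/t_j|\ge c_SX$ with $c_S>0$. Also
$|\pi_n(x)|\le|\pi_n(z)|$, since the zeros of $\pi_n$ are real. Now
\eqref{crude} and \eqref{EL} give
\begin{equation}\label{dom}
|g_n(x)|\le\frac{C_S}{2+|x|}\quad(x\in\R),\qquad g_n(0)=1 .
\end{equation}

\emph{Step 4: the limit.} By \eqref{dom}, Lemma~\ref{l:comp} applies to $g_n$.
Let $g\in\A$ be a subsequential limit. Then $g(0)=1$. By \eqref{Dn} and
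Hurwitz's theorem, the zeros of $g$ are exactly the $a_j$ with $j\notin S$, and
they are simple. By Proposition~\ref{p:airy}(b), $g$ is a linear combination of
the $e_j$ with $j\in S$. So $g=q\,e_S$ for a polynomial $q$. Since $e_S$
already has all the zeros of $g$, the polynomial $q$ has none, and
$g=e_S/e_S(0)$.

It follows that the whole sequence $f_n=e_S(0)g_n$ converges to $e_S$ locally
uniformly. By \eqref{dom} and dominated convergence, it also converges in
$L^2(\R)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rho}]
Differentiating \eqref{u} on $(-\theta,\theta)$ in the sense of distributions,
we get $W'(\lambda)=\mathrm{v.p.}\int_\sigma\cot\frac{\lambda-\mu}2\,\rho(\mu)\,d\mu$.
Put $b=\tan\frac\theta2$, $\tau=\tan\frac\lambda2$, $\eta=\tan\frac\mu2$,
$\varrho(\eta)=\rho(\mu)$ and $F(\tau)=W'(\lambda)$. Since
$\cot\frac{\lambda-\mu}2\,d\mu=\big(\frac2{\tau-\eta}+\frac{2\eta}{1+\eta^2}\big)d\eta$,
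the equation becomes
\[
2\,\mathrm{v.p.}\int_{-b}^b\frac{\varrho(\eta)\,d\eta}{\tau-\eta}
=F(\tau)+\mathrm{const},\qquad|\tau|<b.
\]
This is the airfoil equation. For Lipschitz $F$, the classical inversion
formula (see \cite[\S4.3]{Tr} and \cite[\S IV.3]{ST}) says that its solutions
have the form
\[
\varrho(\tau)=\frac{\sqrt{b^2-\tau^2}}{2\pi^2}\int_{-b}^b
\frac{F(\eta)-F(\tau)}{\eta-\tau}\frac{d\eta}{\sqrt{b^2-\eta^2}}
+\frac{A+B\tau}{\sqrt{b^2-\tau^2}} .
\]
(There are no other integrable solutions. A function with constant logarithmic
potential on $(-b,b)$ is orthogonal to all nonconstant Chebyshev polynomials of
this interval, so it is a multiple of $(b^2-\tau^2)^{-1/2}$.) By C2, $\varrho$
is bounded near $\pm b$, so $A=B=0$. It remains to use the identity
\[
\frac{\chi(\lambda)}{\chi(\mu)}\,\frac{d\mu}{\sin((\mu-\lambda)/2)}
=\sqrt{\frac{b^2-\tau^2}{b^2-\eta^2}}\;\frac{2\,d\eta}{\eta-\tau}. \qedhere
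\]
\end{proof}

\section{Appendix}

We use the following classical facts; see \cite[\S\S9.2, 9.7, 9.9]{DLMF}.
As $z\to\infty$ with $|\arg z|\le\pi$,
\begin{equation}\label{asy}
\Ai(z)=O\big(|z|^{-1/4}|e^{-\zeta(z)}|\big),\qquad
\Ai'(z)=O\big(|z|^{1/4}|e^{-\zeta(z)}|\big).
\end{equation}
The functions $A_\pm=\frac12(\Ai\pm i\Bi)$ satisfy
\begin{equation}\label{conn}
A_\pm(z)=e^{\pm i\pi/3}\Ai(e^{\mp2\pi i/3}z),\qquad
A_-\Ai'-A_-'\Ai=\frac i{2\pi}.
\end{equation}
The zeros $a_j$ of $\Ai$ are negative and simple, and
\begin{equation}\label{zeros}
\frac2{3\pi}|a_j|^{3/2}=j-\frac14+o(1).
\end{equation}
The functions $\Ai(t+a_j)/\Ai'(a_j)$ form an orthonormal basis of
$L^2(0,\infty)$. They are the eigenfunctions of $-d^2/dt^2+t$ with the Dirichlet
condition at $0$, an operator with discrete spectrum (see
\cite[Ch.~IV]{Ti}). Finally (see \cite{TW}),
\begin{equation}\label{QAint}
\QA(x,y)=\int_0^\infty\Ai(x+t)\Ai(y+t)\,dt .
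\end{equation}
By \eqref{asy}, $\QA(\cdot,y)\in L^2(\R)$ and $e_S\in\A$.

\begin{prop}\label{p:airy}
\textup{(a)} If $f\in\A$ and $y\in\R$, then $f(y)=\int_\R f(x)\QA(x,y)\,dx$.

\textup{(b)} The $e_j$ are orthonormal in $L^2(\R)$. Their closed span
$\mathcal E$ contains $\QA(\cdot,y)$ for each real $y$. It also contains each
$f\in\A$, and $f=\sum_jf(a_j)\,e_j/\Ai'(a_j)$.

\textup{(c)} Let $m\ge2$. If $h\in\mathcal E$ is orthogonal to every $e_S$ with
$|S|=m$, then $h=0$.
\end{prop}

\begin{proof}
(a) Write $\QA(z,y)=B_+(z)+B_-(z)$, where
\[
B_\pm(z)=\frac{A_\pm(z)\Ai'(y)-A_\pm'(z)\Ai(y)}{z-y}.
\]
For $R>|y|$ let $\Gamma_+$ and $\Gamma_-$ be the upper and lower semicircles
from $-R$ to $R$. The function $f\,\QA(\cdot,y)$ is entire, and by \eqref{conn}
the residue of $B_-$ at $y$ is $i/2\pi$. Hence
\[
\int_{-R}^Rf(x)\QA(x,y)\,dx=\int_{\Gamma_+}f\,(B_++B_-)\,dz
=f(y)+\int_{\Gamma_+}fB_+\,dz+\int_{\Gamma_-}fB_-\,dz .
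\]
On $\Gamma_\pm$ we have $\zeta(e^{\mp2\pi i/3}z)=-\zeta(z)$. So \eqref{asy} and
\eqref{conn} give $|B_\pm(z)|\le CR^{-3/4}|e^{\zeta(z)}|$ there, for large $R$.
By \eqref{defA}, each of the last two integrals is bounded by
\[
CR^{-3/4}\int_{\Gamma_\pm}|\Im z|^{-1/2}|dz|=O(R^{-1/4}).
\]
Let $R\to\infty$.

(b) Since $\QA(x,a_j)=\Ai'(a_j)e_j(x)$, part (a) gives
$\int fe_j\,dx=f(a_j)/\Ai'(a_j)$ for $f\in\A$. Taking $f=e_i$, we see that the
$e_j$ are orthonormal. By \eqref{QAint}, the numbers $e_j(x)$ are the
coefficients of $\Ai(x+\cdot)$ in the above basis of $L^2(0,\infty)$.
Parseval's identity then gives
\[
\QA(x,y)=\sum_je_j(x)e_j(y),\qquad\sum_je_j(y)^2<\infty .
\]
The first series therefore converges also in $L^2(dx)$, and
$\QA(\cdot,y)\in\mathcal E$. Substituting it into (a), we obtain the expansion
of $f$ at each real point. By Bessel's inequality this expansion converges in
$L^2(\R)$ as well.

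(c) Write $h=\sum_jh_je_j$. Expanding $e_S$ in partial fractions, we get
\[
0=\int_\R h\,e_S\,dx=\sum_{j\in S}\frac{h_j}{\prod_{i\in S\setminus\{j\}}(a_j-a_i)}.
\]
The right side is the coefficient of $z^{m-1}$ in the Lagrange polynomial that
takes the values $h_j$ at the points $a_j$, $j\in S$. Let $q$ be the polynomial
of degree at most $m-2$ with $q(a_j)=h_j$ for $j<m$. Taking
$S=\{1,\dots,m-1,j\}$, we find that $q(a_j)=h_j$ for all $j$. But $h_j\to0$ and
$a_j\to-\infty$. Hence $q=0$ and $h=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFG} F. Bekerman, A. Figalli and A. Guionnet, Transport maps for
$\beta$-matrix models and universality, \emph{Comm. Math. Phys.} \textbf{338}
(2015), 589--619.

\bibitem{BEY} P. Bourgade, L. Erd\H{o}s and H.-T. Yau, Edge universality of beta
ensembles, \emph{Comm. Math. Phys.} \textbf{332} (2014), 261--353.

\bibitem{BH} P. Bourgade and J. Huang, Loop equations characterize random matrix
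statistics, arXiv:2607.07617.

\bibitem{CW} J. Cronvall and A. Wennman, A direct approach to soft and hard edge
universality for random normal matrices, arXiv:2511.18628.

\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and
X. Zhou, Uniform asymptotics for polynomials orthogonal with respect to varying
exponential weights and applications to universality questions in random matrix
theory, \emph{Comm. Pure Appl. Math.} \textbf{52} (1999), 1335--1425.

\bibitem{GW} D. J. Gross and E. Witten, Possible third-order phase transition in
the large-$N$ lattice gauge theory, \emph{Phys. Rev. D} \textbf{21} (1980),
446--453.

\bibitem{KRV} M. Krishnapur, B. Rider and B. Vir\'ag, Universality of the
stochastic Airy operator, \emph{Comm. Pure Appl. Math.} \textbf{69} (2016),
145--199.

\bibitem{LL09} E. Levin and D. S. Lubinsky, On the Airy reproducing kernel,
sampling series, and quadrature formula, \emph{Integral Equations Operator
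Theory} \textbf{63} (2009), 427--438.

\bibitem{LL11} E. Levin and D. S. Lubinsky, Universality limits at the soft edge
of the spectrum via classical complex analysis, \emph{Int. Math. Res. Not.}
(2011), no.~13, 3006--3070.

\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, The $\bar\partial$ steepest
descent method for orthogonal polynomials on the real line with varying weights,
\emph{Int. Math. Res. Not.} (2008); arXiv:0805.1980.

\bibitem{Me} M. L. Mehta, \emph{Random Matrices}, 2nd ed., Academic Press, 1991.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 9,
\texttt{dlmf.nist.gov}.

\bibitem{PS} L. Pastur and M. Shcherbina, On the edge universality of the local
eigenvalue statistics of matrix models, \emph{Mat. Fiz. Anal. Geom.} \textbf{10}
(2003), 335--365.

\bibitem{Po12} M. Poplavskyi, Asymptotic behavior of the Verblunsky coefficients
for the OPUC with a varying weight, \emph{J. Math. Phys.} \textbf{53} (2012);
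arXiv:1006.5515.

\bibitem{Po13} M. Poplavskyi, Universality at the edge for unitary matrix models,
\emph{J. Math. Phys. Anal. Geom.} \textbf{9} (2013); arXiv:1306.6892.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External
Fields}, Springer, 1997.

\bibitem{Ti} E. C. Titchmarsh, \emph{Eigenfunction Expansions Associated with
Second-Order Differential Equations, Part I}, 2nd ed., Oxford, 1962.

\bibitem{To} V. Totik, \emph{Weighted Approximation with Varying Weight}, Lecture
Notes in Math. 1569, Springer, 1994.

\bibitem{TW} C. A. Tracy and H. Widom, Level-spacing distributions and the Airy
kernel, \emph{Comm. Math. Phys.} \textbf{159} (1994), 151--174.

\bibitem{Tr} F. G. Tricomi, \emph{Integral Equations}, Interscience, 1957.

\end{thebibliography}

\end{document}
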